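\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand\mc{\mathscr}
\newcommand\E{\mc{E}}
\newcommand\Gc{\mc{G}^c}
\newcommand\Sym{\mathfrak{S}}
\newcommand\V{\mathfrak{V}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ec[1]{\langle #1\rangle}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title[The Inverse of Exponential Composition]
{The Inverse of Exponential Composition and the Species of Prime Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

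\begin{abstract}
We give an explicit formula for the inverse of the exponential composition of species,
solving a problem of Li. The inverse is exponential composition with Joyal's
combinatorial logarithm. We deduce closed formulas for the species of graphs that are
prime for the Cartesian product, for its cycle index, and for the number of prime graphs
invariant under any given permutation group. By allowing weights on the vertices, we also
determine the species of connected prime graphs for the strong product and of connected
nonbipartite prime graphs for the direct product.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Sabidussi~\cite{sabidussi}, a connected graph has only one factorization
into graphs that are prime for the Cartesian product. Li~\cite{li} lifted this theorem to
species. Starting from the arithmetic product of Maia and M\'endez~\cite{arith}, Li defined
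the exponential composition $\E\ec{F}$ of a species $F$ and proved that the species $\Gc$
of connected graphs and the species $\mc{P}$ of prime graphs satisfy
\begin{equation}\label{eq-li}
\Gc=\E\ec{\mc{P}}.
\end{equation}
The same paper counts labeled and unlabeled prime graphs, and Aldi~\cite{aldi} later
studied the asymptotics of the unlabeled numbers. The species $\mc{P}$ itself, however, is
only implicit in~\eqref{eq-li}. Li computed the first terms of its cycle index by
recursion, and posed the problem of finding an explicit formula for the inverse of the
exponential composition. We are not aware of an earlier solution.

To solve the problem for species, we show that exponential composition is an action of the
monoid of species under ordinary composition (Theorem~\ref{thm-action}). This inverts the
operation $F\mapsto H\ec{F}$ for every virtual species $H=X+\text{higher terms}$
(Theorem~\ref{thm-inverse}). In particular, if $\Omega$ is the combinatorial logarithm,
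then
\[
\mc{P}=\Omega\ec{\Gc-X}.
\]

To extract numbers, we attach to a species one cycle index for every finitely generated
group $\Gamma$ (Definition~\ref{dfn-cycle}), and we invert the exponential composition on
all of them at once (Theorem~\ref{thm-cycleinverse}). The trivial group gives back Li's
count of labeled prime graphs. The group $\Z$ gives the ordinary cycle index,
\[
Z_{\mc{P}}=\sum_{k\ge1}\frac{\mu(k)}{k}\,I_k\bigl(\log_{\boxtimes}Z_{\Gc}\bigr),
\]
where the $I_k$ are the operators of Palmer and Robinson~\cite{palmer}. The finite groups
give the number of prime graphs with any prescribed automorphism group
(Theorem~\ref{thm-cartesian}).

Finally, we turn to the strong product and the direct product. Unique factorization holds
for connected graphs in the first case and for connected nonbipartite graphs in the
second~\cite{mckenzie,handbook}, but the analogue of~\eqref{eq-li} is false. For instance,
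$K_4$ is the strong square of $K_2$, and only $8$ of its $24$ automorphisms respect a given
factorization. We show that the identity is restored when twin vertices are merged and
their numbers are kept as weights (Proposition~\ref{prop-thin}). Inverting it gives the
species of prime graphs for both products (Theorem~\ref{thm-direct}), with their cycle
indices and labeled counts (Corollary~\ref{cor-direct}). Disconnected graphs, and
bipartite graphs under the direct product, do not factor uniquely, and we do not enumerate
their primes.

\subsection{Virtual Species and the Combinatorial Logarithm}

Our notation for species follows~\cite{species-book,li}. Thus $X$, $\E$, $\E_+$ and $\E_k$
are the species of singletons, sets, nonempty sets and $k$-element sets, and $X^n/A$ is the
molecular species of a subgroup $A$ of $\Sym_n$. Cycle indices are written in the power
sums $p_i$, and $h_a=Z_{\E_a}$. Partitions of a set are ordered by refinement, with least
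element $\hat0$ and greatest element $\hat1$. The letter $\mu$ denotes the M\"obius
function of number theory when it has one argument, and that of a poset when it has two.

A \emph{virtual species} is a formal sum of molecular species with integer coefficients.
If $K$ has no constant term, the coefficients of $H\circ K$ are polynomials in those of $H$
and $K$, and these polynomials define the composition of virtual species
\cite{joyal,yeh}. The virtual species of the form $X+\text{higher terms}$ are a group under
composition~\cite[\S2.5]{species-book}. The inverse of $\E_+$ in this group is the
\emph{combinatorial logarithm} $\Omega$. Its cycle index is
$Z_\Omega=\sum_{k\ge1}\frac{\mu(k)}{k}\log(1+p_k)$.

Let $\mc{K}_r$ be the species whose structures on a nonempty set are the chains of
partitions $\hat0=\theta_0<\theta_1<\dots<\theta_r=\hat1$. The following expression is a
form of Joyal's construction of $\Omega$ in~\cite{joyal}.

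\begin{lem}\label{lem-omega}
We have $\Omega=\sum_{r\ge0}(-1)^r\mc{K}_r=X-\E_2+(X\E_2-\E_3)+\cdots$.
\end{lem}

\begin{proof}
A $\mc{K}_r\circ\E_+$-structure is a chain $\theta_0<\dots<\theta_r=\hat1$ with $\theta_0$
arbitrary. Separating the cases $\theta_0=\hat0$ and $\theta_0>\hat0$, we get
$\mc{K}_r\circ\E_+=\mc{K}_r+\mc{K}_{r+1}$. The alternating sum telescopes to $\mc{K}_0=X$.
\end{proof}

The molecular expansion of $\Omega$, with all cancellations carried out, was computed by
Labelle~\cite{labelle}; see also~\cite{li-log}.

\section{The Inverse of the Exponential Composition}

\subsection{Weighted Sets and Cartesian Decompositions}

We let the points of our sets carry weights. These are needed only for the strong and
direct products. For Li's problem, all weights may be taken equal to $1$.

\begin{dfn}\label{dfn-weighted}
A \emph{weighted set} is a nonempty finite set $U$ with a function $w:U\to\Z_{>0}$ whose
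values have greatest common divisor $1$. Its \emph{size} is $\|U\|=\sum_u w(u)$.
Isomorphisms are weight-preserving bijections. The product $U\times U'$ has the weights
$w(u)w'(u')$.
\end{dfn}

The greatest common divisor of the numbers $w(u)w'(u')$ is the product of those of $w$ and
$w'$. Hence a product of weighted sets is a weighted set. For the same reason, the weights
of a product determine those of its factors: $w(u)$ is the greatest common divisor of the
weights on $\{u\}\times U'$. Size is multiplicative, and a weighted set has size $1$
exactly when it has one point.

A \emph{$w$-species} is a functor from weighted sets and their isomorphisms to finite sets.
It is a multisort species with one sort for each weight. An ordinary species with no
structure on the empty set is viewed as a $w$-species that has structures only when all
weights are $1$. For a weighted set $W$ and a subgroup $B$ of $\aut(W)$, the molecular
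$w$-species $X^W/B$ has as structures on $U$ the $B$-orbits of isomorphisms $W\to U$. There
are finitely many molecular $w$-species of each size, and every $w$-species is uniquely a
sum of them. We write $\V$ for the group of virtual $w$-species with no term of size $1$.

If $\pi$ is a partition of $U$, we regard $\pi$ as the set of its blocks, so that there is
a natural map $U\to\pi$. A structure of the \emph{arithmetic product} $F\boxdot F'$ on $U$
consists of two partitions $\pi,\pi'$, weighted so that $U\to\pi\times\pi'$ is an
isomorphism, with an $F$-structure on $\pi$ and an $F'$-structure on $\pi'$. This product
is bilinear, its unit is $X$, and
\begin{equation}\label{eq-molprod}
(X^W/B)\boxdot(X^{W'}/B')=X^{W\times W'}/(B\times B').
\end{equation}

\begin{dfn}\label{dfn-expcomp}
A \emph{Cartesian decomposition} of a weighted set $U$ is a set $\Pi$ of partitions of $U$,
each having at least two blocks, which can be weighted so that
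$U\to\prod_{\pi\in\Pi}\pi$ is an isomorphism. (These weights are then unique.)

Let $H$ be a species and $F$ a $w$-species with no structure of size $1$. A structure of
the \emph{exponential composition} $H\ec{F}$ on $U$ consists of a Cartesian decomposition
$\Pi$ of $U$, an $H$-structure on the set $\Pi$, and an $F$-structure on each $\pi\in\Pi$.
\end{dfn}

The term ``Cartesian decomposition'' comes from~\cite{bps}. The empty decomposition occurs
exactly when $U$ is a point, so $\E_0\ec{F}=X$. Ordering the members of $\Pi$ shows that
$(X^k/A)\ec{F}=F^{\boxdot k}/A$, and $H\ec{F}$ is additive in $H$. For ordinary species,
Definition~\ref{dfn-expcomp} therefore agrees with Li's.

Let $\theta$ be a partition of a Cartesian decomposition $\Pi$. For $\beta\in\theta$, let
$\tau_\beta$ be the common refinement of the members of $\beta$. We call
$\{\tau_\beta:\beta\in\theta\}$ the \emph{grouping} of $\Pi$ by $\theta$.

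\begin{lem}\label{lem-group}
Grouping gives a natural bijection from the pairs $(\Pi,\theta)$ to the pairs consisting of
a Cartesian decomposition $\Sigma$ of $U$ and a Cartesian decomposition $\Pi_\tau$ of every
$\tau\in\Sigma$. It identifies $\theta$ with $\Sigma$, and each $\beta\in\theta$ with
$\Pi_{\tau_\beta}$.
\end{lem}

\begin{proof}
Identify $U$ with $\prod_{\pi\in\Pi}\pi$. Then $\tau_\beta=\prod_{\pi\in\beta}\pi$ and
$U=\prod_{\beta\in\theta}\tau_\beta$ as weighted sets, which defines the map. Conversely,
$\Sigma$ and the $\Pi_\tau$ give $U=\prod_{\tau\in\Sigma}\prod_{\pi\in\Pi_\tau}\pi$. Every
factor has at least two points, so the coordinate partitions of this product are distinct.
They form a Cartesian decomposition $\Pi$. Each $\Pi_\tau$ is nonempty because
$|\tau|\ge2$, so the $\Pi_\tau$ form a partition of $\Pi$. The two constructions are
inverse to each other.
\end{proof}

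For ordinary species, parts (ii) and (iii) of the next proposition are in~\cite{li}.

\begin{prop}\label{prop-rules}
Let $H,H'$ be species, and let $F$, $F'$ and $X^W/B$ be $w$-species with no structure of
size $1$. Then
\begin{enumerate}
\item[(i)] $(H\cdot H')\ec{F}=H\ec{F}\boxdot H'\ec{F}$;
\item[(ii)] $\E\ec{F+F'}=\E\ec{F}\boxdot\E\ec{F'}$;
\item[(iii)] $\E_k\ec{X^W/B}=X^{W^k}/(B\wr\Sym_k)$, where $B\wr\Sym_k$ acts on $W^k$ in the
product action.
\end{enumerate}
\end{prop}

\begin{proof}
In (i) and (ii), a structure on the left divides $\Pi$ into a first and a second part.
Group each part as in Lemma~\ref{lem-group}, an empty part giving the one-block partition.
This is a bijection onto the structures on the right.

In (iii), every structure on the left is isomorphic to the evident one on $W^k$. Its
automorphisms are the maps that permute the coordinates and apply an element of $B$ to
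each of them. Since $|W|\ge2$, distinct elements of $B\wr\Sym_k$ give distinct maps.
\end{proof}

\subsection{The Composition Law and the Inverse}

We first extend $H\ec{F}$ to virtual species, by the method that Joyal and Yeh used for
ordinary composition. Write $F=\sum_M f_MM$ with $M$ molecular and $f_M\ge0$, and view an
$F$-structure as an $M$-structure with a color from $[f_M]$. For a finitely supported
family $a=(a_M)$ of nonnegative integers, let $H_a$ be the subspecies of
$H\ec{\sum_M a_MM}$ whose structures use all the colors. Sorting the structures of
$H\ec{F}$ by the colors they use gives
\begin{equation}\label{eq-poly}
H\ec{F}=\sum_a\ \prod_M\binom{f_M}{a_M}\,H_a .
\end{equation}
The structures of $H_a$ have size at least $\prod_M\|M\|^{a_M}$, so the sum is finite in
each size. We take~\eqref{eq-poly} as the definition for all $F\in\V$, and we extend it
linearly to virtual $H$. Each coefficient of $H\ec{F}$ is then a polynomial in finitely
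many coefficients of $H$ and $F$. If $H$ has no constant term, then $H\ec{F}\in\V$.

A polynomial identity that holds at all nonnegative integers holds identically. It
therefore suffices to prove the identities below for actual species, and
Proposition~\ref{prop-rules}(i),(ii) remains true for virtual ones.

\begin{thm}\label{thm-action}
\emph{(Composition Law)}
Let $H$ and $K$ be virtual species, $K$ having no constant term, and let $F\in\V$. Then
\[
(H\circ K)\ec{F}=H\bigl\langle K\ec{F}\bigr\rangle
\qquad\text{and}\qquad X\ec{F}=F.
\]
\end{thm}

\begin{proof}
We may assume that $H$, $K$ and $F$ have nonnegative coefficients. An
$(H\circ K)\ec{F}$-structure on $U$ consists of a Cartesian decomposition $\Pi$, an
$F$-structure on each member of $\Pi$, a partition $\theta$ of $\Pi$, a $K$-structure on
each block of $\theta$, and an $H$-structure on $\theta$.

By Lemma~\ref{lem-group}, these data are equivalent to a Cartesian decomposition $\Sigma$
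with an $H$-structure, together with the following for each $\tau\in\Sigma$: a Cartesian
decomposition $\Pi_\tau$ of $\tau$, a $K$-structure on $\Pi_\tau$, and an $F$-structure on
each member of $\Pi_\tau$. The data attached to $\tau$ are exactly a $K\ec{F}$-structure on
$\tau$. This bijection commutes with transport of structures, which proves the first
identity.

The second identity holds because the only Cartesian decomposition with one member is
$\{\hat0\}$.
\end{proof}

\begin{thm}\label{thm-inverse}
\emph{(Inverse of the Exponential Composition)}
Let $H=X+\text{higher terms}$ be a virtual species with compositional inverse $H^{(-1)}$.
Then $F\mapsto H\ec{F}$ is a bijection of $\V$, with inverse $F\mapsto H^{(-1)}\ec{F}$.

In particular, for every $G\in X+\V$ the equation $\E\ec{F}=G$ has exactly one solution
$F\in\V$, namely
\begin{equation}\label{eq-inverse}
F=\Omega\ec{G-X}=\sum_{r\ge0}(-1)^r\mc{K}_r\ec{G-X}.
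\end{equation}
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm-action} to $H^{(-1)}\circ H=X$ and to $H\circ H^{(-1)}=X$. For the
second statement, note that $\E\ec{F}=X+\E_+\ec{F}$. Now take $H=\E_+$ and use
Lemma~\ref{lem-omega}.
\end{proof}

If $G$ is an ordinary species, so is every term of~\eqref{eq-inverse}. With $Y=G-X$, the
formula begins
\begin{equation}\label{eq-first}
F=Y-\E_2\ec{Y}+Y\boxdot\E_2\ec{Y}-\E_3\ec{Y}+\cdots,
\end{equation}
and the omitted terms have size at least $16$.

\subsection{Cycle Indices of the Inverse}

Let $\Gamma$ be a finitely generated group. By a \emph{$\Gamma$-set} we mean a weighted set
on which $\Gamma$ acts by automorphisms. There are finitely many isomorphism classes $[V]$
of each size. Let $\mathfrak{R}_\Gamma$ be the algebra of formal sums $\sum c_V[V]$ with
rational coefficients and with product $[V][V']=[V\times V']$. Its unit is the one-point
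$\Gamma$-set. Since size is multiplicative, the usual series define $\exp$ on the elements
with constant term $0$, and $\log$ on those with constant term $1$.

\begin{dfn}\label{dfn-cycle}
For a $w$-species $F$ and a $\Gamma$-set $V$, let $\fix F[V]$ be the number of
$F$-structures on $V$ fixed by $\Gamma$. The \emph{$\Gamma$-cycle index} of $F$ is
\[
Z_F^\Gamma=\sum_{[V]}\frac{\fix F[V]}{|\aut_\Gamma(V)|}\,[V]\in\mathfrak{R}_\Gamma .
\]
It is extended linearly to virtual $w$-species.
\end{dfn}

We write $[W,\rho]$ for the class of the $\Gamma$-set given by a homomorphism
$\rho:\Gamma\to\aut(W)$.

\begin{lem}\label{lem-mol}
We have
\[
Z^\Gamma_{X^W/B}=\frac1{|B|}\sum_{\rho\in\Hom(\Gamma,B)}[W,\rho]
\qquad\text{and}\qquad
Z^\Gamma_{F\boxdot F'}=Z^\Gamma_F\,Z^\Gamma_{F'}.
\]
\end{lem}

\begin{proof}
Let $S=\aut(W)$ and $M=X^W/B$. The classes $[W,\rho]$ correspond to the orbits of $S$
acting on $\Hom(\Gamma,S)$ by conjugation, and the stabilizer of $\rho$ is
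$\aut_\Gamma(W,\rho)$. Hence
\[
Z_M^\Gamma=\frac1{|S|}\sum_{\rho\in\Hom(\Gamma,S)}\fix M[W,\rho]\cdot[W,\rho].
\]
The $M$-structures on $W$ are the cosets $sB$, and $sB$ is fixed exactly when
$s^{-1}\rho s$ takes values in $B$. So each of the $|S|/|B|$ cosets contributes
$\sum_{\rho\in\Hom(\Gamma,B)}[W,\rho]$ to the sum. This proves the first formula. The
second follows from it and~\eqref{eq-molprod}, because
$\Hom(\Gamma,B\times B')=\Hom(\Gamma,B)\times\Hom(\Gamma,B')$.
\end{proof}

Let $K$ be a subgroup of finite index in $\Gamma$, so that $K$ is finitely generated too.
For a $K$-set $W$, the coinduced $\Gamma$-set is
\[
\Map_K(\Gamma,W)=\{f:\Gamma\to W\ :\ f(\kappa\gamma)=\kappa f(\gamma)
\text{ for all }\kappa\in K,\ \gamma\in\Gamma\},
\]
with action $(\gamma'f)(\gamma)=f(\gamma\gamma')$ and weights
$w(f)=\prod_{K\gamma\in K\backslash\Gamma}w(f(\gamma))$. As a weighted set it is isomorphic
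to $W^{[\Gamma:K]}$. Let $N_K^\Gamma:\mathfrak{R}_K\to\mathfrak{R}_\Gamma$ be the linear
map sending $[W]$ to $[\Map_K(\Gamma,W)]$. For $J\le K\le\Gamma$ we have
\begin{equation}\label{eq-trans}
N_K^\Gamma N_J^K=N_J^\Gamma .
\end{equation}
Indeed, sending $f$ to the function $\gamma\mapsto f(\gamma)(1)$ is an isomorphism from
$\Map_K(\Gamma,\Map_J(K,W))$ to $\Map_J(\Gamma,W)$.

Sums over $K$ below run over all subgroups of finite index in $\Gamma$. They are finite in
each size, since $\Gamma$ has finitely many subgroups of each index and $N_K^\Gamma$ raises
sizes to the power $[\Gamma:K]$.

The next proposition refines a known way of counting homomorphisms into symmetric groups
and wreath products; see Dey~\cite{dey}, M\"uller~\cite{muller} and
Tamanoi~\cite{tamanoi}. Here we keep track of the isomorphism class of the product action.

\begin{prop}\label{prop-exp}
For every $F\in\V$,
\[
Z^\Gamma_{\E\ec{F}}=\exp\Bigl(\sum_K\frac{1}{[\Gamma:K]}\,N_K^\Gamma Z_F^K\Bigr).
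\]
\end{prop}

\begin{proof}
The coefficients of both sides are polynomials in those of $F$, so we may assume that $F$
is an actual $w$-species. Both sides turn sums into products, by
Proposition~\ref{prop-rules}(ii) and Lemma~\ref{lem-mol}. Only finitely many molecular
components of $F$ affect a given size. We may therefore assume that $F=X^W/B$. By
Proposition~\ref{prop-rules}(iii) and Lemma~\ref{lem-mol},
\[
Z^\Gamma_{\E\ec{F}}=\sum_{k\ge0}\frac1{k!\,|B|^k}
\sum_{\rho:\Gamma\to B\wr\Sym_k}[W^k,\rho].
\]
A homomorphism $\rho$ makes $\Gamma$ act on $[k]$. To give $\rho$ with orbits
$O_1,\dots,O_r$ is to give homomorphisms $\rho_i:\Gamma\to B\wr\Sym_{O_i}$ that are
transitive on the $O_i$, and then $[W^k,\rho]=\prod_i[W^{O_i},\rho_i]$. The exponential
formula yields
\begin{equation}\label{eq-transitive}
\log Z^\Gamma_{\E\ec{F}}=\sum_{k\ge1}\frac1{k!\,|B|^k}
\sum_{\rho\text{ transitive}}[W^k,\rho].
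\end{equation}

A transitive $\rho$ determines a pair $(K,\varphi)$. Here $K$ is the stabilizer of
$1\in[k]$, which has index $k$, and $\varphi:K\to B$ is the action of $K$ on the first
coordinate of $W^k$. We claim that every pair $(K,\varphi)$ with $[\Gamma:K]=k$ arises from
exactly $(k-1)!\,|B|^{k-1}$ homomorphisms $\rho$.

To see this, regard $B\wr\Sym_k$ as the group of permutations of $[k]\times B$ that commute
with right multiplication by $B$. Let $D$ be the quotient of $\Gamma\times B$ by the
relation $(\gamma\kappa,b)\sim(\gamma,\varphi(\kappa)b)$ for $\kappa\in K$. The group
$\Gamma$ acts on $D$ on the left, and $B$ acts freely on the right with $k$ orbits. If
$\rho$ gives the pair $(K,\varphi)$, then $(\gamma,b)\mapsto\rho(\gamma)(1,b)$ is a
$B$-equivariant bijection $D\to[k]\times B$ that sends the class of $(1,1)$ to $(1,1)$.
Conversely, any such bijection transports the action of $\Gamma$ on $D$ to a transitive
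$\rho$ with pair $(K,\varphi)$, and is recovered from $\rho$ by the same rule. There are
$(k-1)!\,|B|^{k-1}$ such bijections, which proves the claim.

Next we show that $[W^k,\rho]=N_K^\Gamma[W,\varphi]$. For $x\in W^k$, let $f_x(\gamma)$ be
the first coordinate of $\gamma x$. Then $x\mapsto f_x$ is a $\Gamma$-equivariant map to
$\Map_K(\Gamma,W)$. The point $f_x(\gamma)$ is the image of the coordinate
$x_{\gamma^{-1}(1)}$ under an element of $B$ that depends only on $\gamma$. As $K\gamma$
runs over $K\backslash\Gamma$, the index $\gamma^{-1}(1)$ runs once over $[k]$. So the map
is bijective and preserves weights.

The right side of~\eqref{eq-transitive} is therefore
\[
\sum_K\frac{1}{[\Gamma:K]\,|B|}\sum_{\varphi\in\Hom(K,B)}N_K^\Gamma[W,\varphi],
\]
and Lemma~\ref{lem-mol} completes the proof.
\end{proof}

\begin{thm}\label{thm-cycleinverse}
\emph{(Cycle Indices of the Inverse)}
Let $F\in\V$ and $G=\E\ec{F}$. For every finitely generated group $\Gamma$,
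\begin{equation}\label{eq-cycleinverse}
Z_F^\Gamma=\sum_K\frac{\mu(K,\Gamma)}{[\Gamma:K]}\,N_K^\Gamma\bigl(\log Z_G^K\bigr),
\end{equation}
where $\mu$ is the M\"obius function of the poset of subgroups of finite index.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop-exp} to each group $K$ and use~\eqref{eq-trans}. The right side
of~\eqref{eq-cycleinverse} becomes
\[
\sum_{J\le K\le\Gamma}\frac{\mu(K,\Gamma)}{[\Gamma:K][K:J]}\,N_K^\Gamma N_J^KZ_F^J
=\sum_J\frac{N_J^\Gamma Z_F^J}{[\Gamma:J]}\sum_{K:\,J\le K\le\Gamma}\mu(K,\Gamma).
\]
The inner sum is $1$ for $J=\Gamma$ and $0$ otherwise.
\end{proof}

We now take $\Gamma=\Z$. A $\Z$-set is a weighted set $V$ with an automorphism $\sigma$.
We record it as a monomial with one factor $p_{i,a}$ for each cycle of length $i$ and
weight $a$, and we identify $p_{i,1}$ with $p_i$. Then $Z_F^{\Z}$ is the usual cycle index
$Z_F$ of the multisort species $F$. For weights $1$, the product of $\mathfrak{R}_\Z$ is
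the operation $\boxtimes$ of~\cite{li}. We use this symbol in general, so that
\[
\log_\boxtimes Z=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\,(Z-p_1)^{\boxtimes j}.
\]
Identify $k\Z$ with $\Z$ through the generator $k$, and put $I_k=N_{k\Z}^{\Z}$.

To compute $I_k$, let $\phi_l(V;s)=\sum w(v)^{-s}$, summed over the fixed points of
$\sigma^l$. These Dirichlet polynomials, for $l\ge1$, determine $[V]$ by M\"obius
inversion.

\begin{lem}\label{lem-ik}
If $g=\gcd(k,l)$, then $\phi_l(I_kV;s)=\phi_{l/g}(V;ks/g)^{g}$.
\end{lem}

\begin{proof}
The points of $I_kV$ fixed by $l\in\Z$ are the maps $f:\Z\to V$ with $f(i+k)=\sigma f(i)$
and $f(i+l)=f(i)$. Such a map satisfies $f(j+ak+bl)=\sigma^af(j)$, so it is determined by
$f(0),\dots,f(g-1)$. The equation $ak+bl=0$ can be solved for $b$ exactly when $l/g$
divides $a$. Hence these $g$ values may be arbitrary fixed points of $\sigma^{l/g}$. The
weight of $f$ is $\prod_{i=0}^{k-1}w(f(i))=\prod_{j=0}^{g-1}w(f(j))^{k/g}$.
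\end{proof}

For weights $1$, Lemma~\ref{lem-ik} says that $I_k(p_\lambda)$ has
\[
\frac1j\sum_{l\mid j}\mu(j/l)
\Bigl(\sum_{i\,\mid\, l/\gcd(k,l)}i\,c_i(\lambda)\Bigr)^{\gcd(k,l)}
\]
cycles of length $j$, where $c_i(\lambda)$ is the number of parts of $\lambda$ equal to
$i$. So $I_k$ is the operator of Palmer and Robinson~\cite{palmer}. Since
$\mu(k\Z,\Z)=\mu(k)$, we obtain an arithmetic counterpart of Cadogan's
formula~\cite{cadogan} for connected structures.

\begin{cor}\label{cor-cycle}
If $F\in\V$ and $G=\E\ec{F}$, then
\[
Z_F=\sum_{k\ge1}\frac{\mu(k)}{k}\,I_k\bigl(\log_\boxtimes Z_G\bigr).
\]
\end{cor}

\section{The Species of Prime Graphs}

\subsection{The Cartesian Product}

In this subsection graphs are simple, and $\mc{P}$ is the species of connected graphs that
are prime for the Cartesian product.

Let $V$ be a $\Gamma$-set with all weights $1$. For a $\Gamma$-invariant partition $\theta$
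of $V$, let $e(\theta)$ be the number of $\Gamma$-orbits of two-element subsets that lie
within a block. There are $2^{e(\theta)}$ invariant graphs whose partition into components
refines $\theta$. M\"obius inversion in the lattice of invariant partitions gives
\begin{equation}\label{eq-conn}
\fix\Gc[V]=\sum_\theta\mu(\theta,\hat1)\,2^{e(\theta)}.
\end{equation}
Thus all the series $Z^K_{\Gc}$ are explicit.

\begin{thm}\label{thm-cartesian}
The species of prime graphs and its cycle index are
\[
\mc{P}=\Omega\ec{\Gc-X},\qquad
Z_{\mc{P}}=\sum_{k,j\ge1}\frac{\mu(k)(-1)^{j-1}}{kj}\,
I_k\bigl((Z_{\Gc}-p_1)^{\boxtimes j}\bigr).
\]
Let $B$ be a subgroup of $\Sym_n$, and let $V$ be the $B$-set $[n]$. The number $m(B)$ of
$B$-invariant prime graphs on $[n]$ is the coefficient of $[V]$ in
\[
|\aut_B(V)|\sum_{K\le B}\frac{\mu(K,B)}{[B:K]}\,N_K^B\bigl(\log Z^K_{\Gc}\bigr).
\]
The number of unlabeled prime graphs whose automorphism group is conjugate to a subgroup
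$A$ of $\Sym_n$, with normalizer $N(A)$, is
\[
\frac1{[N(A):A]}\sum_{A\le B\le\Sym_n}\mu(A,B)\,m(B).
\]
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm-inverse}, Corollary~\ref{cor-cycle} and
Theorem~\ref{thm-cycleinverse} to Li's identity~\eqref{eq-li}. This gives all but the last
statement. By M\"obius inversion, the last sum counts the prime graphs on $[n]$ whose
automorphism group equals $A$. Each isomorphism class with group conjugate to $A$ contains
$[N(A):A]$ of them.
\end{proof}

\begin{exa}
Let a subscript denote the number of vertices. Since $\Gc_2=\E_2$,
formula~\eqref{eq-first} gives
\[
\mc{P}_8=\Gc_8-\E_2\boxdot\Gc_4+\E_2\boxdot\E_2\ec{\E_2}-\E_3\ec{\E_2}.
\]
The corresponding labeled count is $251548592-31920+2520-840=251518352$, in agreement with
the table in~\cite{li}.
\end{exa}

\begin{exa}
We count the prime circulant graphs on $\Z/n\Z$, for $n\ge2$. Their number is $n$ times the
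coefficient of $p_n$ in $Z_{\mc{P}}$. The number of connected circulants on $\Z/m\Z$ is
$a(m)=\sum_{d\mid m}\mu(m/d)2^{\lfloor d/2\rfloor}$.

A product of $\Z$-sets is a single cycle exactly when the factors are single cycles of
pairwise coprime lengths. Suppose next that $I_kV$ is a single cycle, where $k\ge2$ and
$|V|=m\ge2$. Then $V$ is a single cycle, so $km$ acts trivially on $I_kV$ and $m^k\le km$.
This forces $k=m=2$, where $I_2(p_2)=p_4$. The number of prime circulants is therefore
\[
\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\sum_{n_1\cdots n_j=n}a(n_1)\cdots a(n_j)\;-\;\delta_{n,4},
\]
where the $n_i$ are pairwise coprime and greater than $1$.
\end{exa}

\subsection{The Direct and Strong Products}

From now on graphs may have loops, and a graph with a loop is nonbipartite. The
neighborhood $N(v)$ contains $v$ exactly when $v$ has a loop. The \emph{direct product}
$G\times G'$ has vertex set $V(G)\times V(G')$ and neighborhoods
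$N(v,v')=N(v)\times N(v')$. Its unit is the looped point. A graph is \emph{prime} if it has
at least two vertices and is not the direct product of two graphs with fewer vertices.

The \emph{strong product} of simple graphs is obtained by putting a loop at every vertex,
taking the direct product, and erasing the loops. We can therefore treat both products
together. Let $\mc{C}$ be any one of the following species:
\begin{align*}
\mc{C}_{\rm dir}&=\Gc(2X)-\mc{B}^c, &&\text{connected nonbipartite graphs;}\\
\mc{C}_{\rm loop}&=\Gc(2X)-\Gc, &&\text{connected graphs with at least one loop;}\\
\mc{C}_{\rm str}&=\Gc, &&\text{connected graphs with a loop at every vertex.}
\end{align*}
Here $\mc{B}^c$ is the species of connected bipartite graphs, whose cycle index is
known~\cite{bipartite}. Let $\mc{P}_{\mc{C}}$ be the species of prime graphs in $\mc{C}$,
abbreviated $\mc{P}_{\rm dir}$, $\mc{P}_{\rm loop}$ and $\mc{P}_{\rm str}$. Then
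$\mc{P}_{\rm str}$ is the species of connected simple graphs that are prime for the strong
product, and $\mc{P}_{\rm dir}-\mc{P}_{\rm loop}$ is the species of loopless graphs in
$\mc{P}_{\rm dir}$.

A graph is connected and nonbipartite exactly when any two vertices, equal or not, are
joined by walks of every sufficiently large length. Also, $(v,v')$ has a loop exactly when
$v$ and $v'$ do. It follows that $G\times G'$ belongs to $\mc{C}$ if and only if both $G$
and $G'$ do.

Two vertices are \emph{twins} if they have the same neighborhood, and a graph is
\emph{thin} if no two distinct vertices are twins. Adjacency in $G$ depends only on the
twin classes, so it defines a graph $\overline G$ on the set of classes. This graph is
thin. Conversely, if the vertices of a thin graph are replaced by nonempty sets, with
adjacency inherited, then these sets are the twin classes of the new graph. The walk
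criterion shows that $G$ belongs to $\mc{C}$ if and only if $\overline G$ does. Hence the
species $\mc{T}$ of thin graphs in $\mc{C}$ satisfies
\begin{equation}\label{eq-twins}
\mc{C}=\mc{T}\circ\E_+,\qquad \mc{T}=\mc{C}\circ\Omega .
\end{equation}
This is the reduction that Gessel and Li~\cite{gessel-li}, following Read, used to count
point-determining graphs.

Neighborhoods are nonempty for graphs in $\mc{C}$. So the twin classes of a product of such
graphs are the products of the twin classes of the factors. In particular, the product is
thin exactly when all the factors are.

We need the following known theorem, which goes back to McKenzie~\cite{mckenzie}. It
combines unique prime factorization with the description of the automorphisms of a thin
product; see~\cite[Chapter~8, in particular Theorem~8.18]{handbook}.

\begin{thm}\label{thm-rigid}
Let $T_1,\dots,T_k$ and $T_1',\dots,T_l'$ be connected, nonbipartite, thin prime graphs,
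and let $\psi:\prod_iT_i\to\prod_iT_i'$ be an isomorphism. Then $k=l$, and there are
$\sigma\in\Sym_k$ and isomorphisms $\psi_i:T_{\sigma(i)}\to T_i'$ such that
\[
\psi(x_1,\dots,x_k)=\bigl(\psi_1(x_{\sigma(1)}),\dots,\psi_k(x_{\sigma(k)})\bigr).
\]
\end{thm}

Two additive operations connect species with $w$-species.

\begin{dfn}\label{dfn-sharp}
For a species $H$, the $w$-species $H^\sharp$ is given by $H^\sharp[U,w]=H[U]$.

For a $w$-species $F$, a structure of the species $F^\flat$ on a set $U$ is a partition
$\theta$ of $U$ whose block sizes have greatest common divisor $1$, together with an
$F$-structure on $\theta$, each block being weighted by its size. Thus $F^\flat$ is the
multisort composition in which $\E_a$ is substituted for the sort of weight $a$.
\end{dfn}

A $\mc{T}^\sharp$-structure is a thin graph in $\mc{C}$ with weights on its vertices. We
multiply such structures by multiplying the graphs and the weights. Let $\mc{Q}$ be the
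$w$-species of those $\mc{T}^\sharp$-structures that have at least two vertices and are not
products of two structures with fewer vertices. The underlying graph of a
$\mc{Q}$-structure need not be prime.

\begin{prop}\label{prop-thin}
We have $\mc{T}^\sharp=\E\ec{\mc{Q}}$.
\end{prop}

\begin{proof}
Multiplying the factors gives a natural map $\E\ec{\mc{Q}}\to\mc{T}^\sharp$. We must show
that every structure $(T,w)$ has exactly one preimage. This is clear if $T$ is a point, so
assume it is not.

First ignore the weights. Say that $T$ \emph{splits} along a Cartesian decomposition
$\Sigma$ of its vertex set if $T$ is the product of graphs on the members of $\Sigma$.
These graphs are thin and belong to $\mc{C}$. They are determined by $T$ and $\Sigma$: each
has an edge or a loop, so each is the image of $T$ under the corresponding projection. By
Theorem~\ref{thm-rigid}, there is exactly one decomposition $\Pi$ along which $T$ splits
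into primes. If $T$ splits along $\Sigma$, then factoring each factor into primes shows
that $\Sigma$ is a grouping of $\Pi$. Conversely, $T$ splits along every grouping of $\Pi$.

Now fix a vertex $o$. For a vertex $x$ and a subset $\beta$ of $\Pi$, let $x^\beta$ be the
vertex that agrees with $x$ in the coordinates in $\beta$ and with $o$ in the others. Call
a partition $\theta$ of $\Pi$ \emph{admissible} if
\begin{equation}\label{eq-adm}
\frac{w(x)}{w(o)}=\prod_{\beta\in\theta}\frac{w(x^\beta)}{w(o)}
\qquad\text{for all vertices }x.
\end{equation}
If the grouping by $\theta$ is a Cartesian decomposition of the weighted set, then
\eqref{eq-adm} holds. Conversely, assume~\eqref{eq-adm}. Each factor on the right is a
positive rational function on $\tau_\beta$, and we rescale it to an integer-valued function
$w_\beta$ with greatest common divisor $1$. Then $\prod_\beta w_\beta$ is proportional to
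$w$, and both have greatest common divisor $1$, so they are equal. Thus the factorizations
of $(T,w)$ correspond exactly to the admissible partitions of $\Pi$.

The partition $\hat1$ is admissible. Let $\theta$ and $\theta'$ be admissible. Apply
\eqref{eq-adm} for $\theta'$ to each vertex $x^\beta$ with $\beta\in\theta$, and use
$(x^\beta)^{\beta'}=x^{\beta\cap\beta'}$. This shows that the common refinement of $\theta$
and $\theta'$ is admissible. Hence there is a least admissible partition $\theta_0$.

The factors given by $\theta_0$ are $\mc{Q}$-structures, since splitting one of them would
give a finer admissible partition. Any other admissible partition is strictly coarser than
$\theta_0$. One of its factors is then a product of two or more factors given by
$\theta_0$, and is not a $\mc{Q}$-structure. So $\theta_0$ gives the only preimage of
$(T,w)$.
\end{proof}

\begin{thm}\label{thm-direct}
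\emph{(Prime Graphs for the Direct and Strong Products)}
For each of the three species $\mc{C}$,
\[
\mc{P}_{\mc{C}}=\sum_{q\text{ prime}}\E_q
+\Bigl(\Omega\bigl\langle(\mc{C}\circ\Omega)^\sharp-X\bigr\rangle\Bigr)^{\flat}.
\]
\end{thm}

\begin{proof}
A graph $G$ in $\mc{C}$ is determined up to isomorphism by the thin graph $\overline G$ and
the function $m$ that gives the sizes of the twin classes. Every positive integer-valued
function occurs. Write $m=dw$, where $d$ is the greatest common divisor of the values of
$m$.

The twin classes of a product are the products of twin classes, and greatest common
divisors multiply. So $G\mapsto(d,(\overline G,w))$ is an isomorphism from the monoid of
unlabeled graphs in $\mc{C}$ to the product of two monoids: the positive integers under
multiplication, and the unlabeled $\mc{T}^\sharp$-structures. Neither has an invertible
element other than the unit. Since all factors of $G$ lie in $\mc{C}$, the graph $G$ is
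prime exactly when one component is irreducible and the other is the unit.

In the first case $d$ is a prime number $q$ and $\overline G$ is a point. Then $G$ is the
complete graph on $q$ vertices with all loops, whose species is $\E_q$. In the second case
$d=1$ and $(\overline G,w)$ is a $\mc{Q}$-structure. Passing to the partition into twin
classes identifies these labeled graphs, naturally, with the $\mc{Q}^\flat$-structures.
Hence
\begin{equation}\label{eq-pq}
\mc{P}_{\mc{C}}=\sum_{q\text{ prime}}\E_q+\mc{Q}^\flat .
\end{equation}
Proposition~\ref{prop-thin} and Theorem~\ref{thm-inverse} give
$\mc{Q}=\Omega\ec{\mc{T}^\sharp-X}$, and~\eqref{eq-twins} gives $\mc{T}$.
\end{proof}

\subsection{Cycle Indices and Labeled Prime Graphs}

The series $Z_{\mc{T}^\sharp}$ is obtained from $Z_{\mc{T}}=Z_{\mc{C}}\circ Z_\Omega$ by
replacing each $p_i$ with $\sum_{a\ge1}p_{i,a}$ and keeping only the monomials whose
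weights $a$ have greatest common divisor $1$. Define integers $t_\ell$ by
\[
\sum_{\ell\ge1}t_\ell\,\frac{x^\ell}{\ell!}=\mc{T}(x)=\mc{C}\bigl(\log(1+x)\bigr).
\]
For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$, write $\ell(\alpha)=\ell$ and
$|\alpha|=\sum_r\alpha_r$.

\begin{cor}\label{cor-direct}
The cycle index of $\mc{P}_{\mc{C}}$ is
\[
Z_{\mc{P}_{\mc{C}}}=\sum_{q\text{ prime}}h_q+
\biggl[\,\sum_{k\ge1}\frac{\mu(k)}{k}\,
I_k\bigl(\log_\boxtimes Z_{\mc{T}^\sharp}\bigr)\biggr]_{p_{i,a}=p_i\circ h_a}.
\]
The number of labeled prime graphs in $\mc{C}$ on $n$ vertices is
\[
\varepsilon_n+n!\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\sum_{\alpha^1,\dots,\alpha^j}\
\prod_{i=1}^j\frac{t_{\ell(\alpha^i)}}{\ell(\alpha^i)!}
\prod_{r_1,\dots,r_j}\frac{1}{(\alpha^1_{r_1}\cdots\alpha^j_{r_j})!}.
\]
Here $\varepsilon_n$ is $1$ if $n$ is a prime number and $0$ otherwise. The $\alpha^i$ run
over the compositions with at least two parts and greatest common divisor $1$ such that
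$|\alpha^1|\cdots|\alpha^j|=n$, and $r_i$ runs from $1$ to $\ell(\alpha^i)$.
\end{cor}

\begin{proof}
Corollary~\ref{cor-cycle} and Proposition~\ref{prop-thin} show that the series in brackets
is $Z_{\mc{Q}}$. By the plethysm rule for multisort species~\cite[\S2.4]{species-book}, the
indicated substitution turns it into $Z_{\mc{Q}^\flat}$. Now use~\eqref{eq-pq}.

For the labeled count, take the trivial group in Theorem~\ref{thm-cycleinverse}, which
gives $Z^{1}_{\mc{Q}}=\log Z^{1}_{\mc{T}^\sharp}$. A weighted set $W$ with $\ell$ points
arises from $\ell!/|\aut(W)|$ compositions. Therefore
\[
Z^{1}_{\mc{T}^\sharp}=\sum_\alpha\frac{t_{\ell(\alpha)}}{\ell(\alpha)!}\,[\alpha],
\]
summed over the compositions with greatest common divisor $1$. The exponential generating
series of $\mc{Q}^\flat$ is obtained from $Z^1_{\mc{Q}}$ by the linear substitution
$[W]\mapsto\prod_{u\in W}x^{w(u)}/w(u)!$. Expanding the logarithm gives the formula.
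\end{proof}

\begin{rem}
Prime graphs invariant under a group $\Gamma$ are counted in the same way. Let $V$ be a
finite set on which $\Gamma$ acts. Definition~\ref{dfn-sharp} and the first identity
of~\eqref{eq-twins} give, after M\"obius inversion in the second case,
\[
\fix\mc{Q}^\flat[V]=\sum_\theta\fix\mc{Q}[\theta],\qquad
\fix\mc{T}[V]=\sum_\theta\mu(\hat0,\theta)\fix\mc{C}[\theta].
\]
The first sum is over the invariant partitions whose block sizes have greatest common
divisor $1$, weighted by these sizes. The second is over the lattice of all invariant
partitions. Theorem~\ref{thm-cycleinverse}, with $G=\mc{T}^\sharp$, supplies the numbers
$\fix\mc{Q}[\theta]$.
\end{rem}

\begin{exa}
For the strong product, $(t_1,t_2,t_3,t_4)=(1,0,3,19)$. The connected graphs that are not
prime form the species
\[
\Gc-\mc{P}_{\rm str}=X+\E_4+\bigl(\E_6+\E_2\cdot(\E_2\circ\E_2)\bigr)+\cdots.
\]
The terms shown are the point, $K_4$, $K_6$, and the strong product of $K_2$ with the path
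on three vertices. For the direct product, $(t_1,t_2,t_3,t_4)=(1,2,22,442)$.
Table~\ref{t-labeled} in the Appendix compares the labeled counts for the three products.
\end{exa}

\appendix
\section{Numbers of Labeled Prime Graphs}

The second column of Table~\ref{t-labeled} is from~\cite{li}. The last two columns are
given by Corollary~\ref{cor-direct}.

\begin{table}[ht]
\centering
\caption{\label{t-labeled}Labeled connected prime graphs on $n\le9$ vertices. For the
direct product, the graphs are nonbipartite and may have loops.}
\begin{tabular}{rrrr}
$n$ & Cartesian & strong & direct\\ \hline
2 & 1 & 1 & 3\\
3 & 4 & 4 & 29\\
4 & 35 & 37 & 570\\
5 & 728 & 728 & 23101\\
6 & 26464 & 26658 & 1702644\\
7 & 1866256 & 1866256 & 238813505\\
8 & 251518352 & 251545966 & 64393460056\\
9 & 66296210432 & 66296244871 & 33943609018340\\ \hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{aldi} M. Aldi, \emph{Arithmetical semirings}, arXiv:1605.08640.

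\bibitem{bps} R. W. Baddeley, C. E. Praeger, and C. Schneider, \emph{Transitive simple
subgroups of wreath products in product action}, J. Aust. Math. Soc. \textbf{77} (2004),
55--72.

\bibitem{species-book} F. Bergeron, G. Labelle, and P. Leroux, \emph{Combinatorial Species
and Tree-like Structures}, Cambridge University Press, 1998.

\bibitem{cadogan} C. C. Cadogan, \emph{The M\"obius function and connected graphs},
J. Combin. Theory Ser. B \textbf{11} (1971), 193--200.

\bibitem{dey} I. M. S. Dey, \emph{Schreier systems in free products}, Proc. Glasgow Math.
Assoc. \textbf{7} (1965), 61--79.

\bibitem{bipartite} A. Gainer-Dewar and I. M. Gessel, \emph{Enumeration of bipartite graphs
and bipartite blocks}, Electron. J. Combin. \textbf{21}(2) (2014), P2.40.

\bibitem{gessel-li} I. M. Gessel and J. Li, \emph{Enumeration of point-determining graphs},
J. Combin. Theory Ser. A \textbf{118} (2011), 591--612.

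\bibitem{handbook} R. Hammack, W. Imrich, and S. Klav\v{z}ar, \emph{Handbook of Product
Graphs}, 2nd ed., CRC Press, 2011.

\bibitem{joyal} A. Joyal, \emph{Foncteurs analytiques et esp\`eces de structures}, Lecture
Notes in Math., vol. 1234, Springer, 1986, pp. 126--159.

\bibitem{labelle} G. Labelle, \emph{The explicit molecular expansion of the combinatorial
logarithm}, FPSAC 2013, DMTCS Proc. AS (2013), 361--372.

\bibitem{li} J. Li, \emph{Prime graphs and exponential composition of species}, J. Combin.
Theory Ser. A \textbf{115} (2008), 1374--1401; arXiv:0705.0038.

\bibitem{li-log} J. Li, \emph{Combinatorial logarithm and point-determining cographs},
Electron. J. Combin. \textbf{19}(3) (2012), P8.

\bibitem{arith} M. Maia and M. M\'endez, \emph{On the arithmetic product of combinatorial
species}, Discrete Math. \textbf{308} (2008), 5407--5427.

\bibitem{mckenzie} R. McKenzie, \emph{Cardinal multiplication of structures with a
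reflexive relation}, Fund. Math. \textbf{70} (1971), 59--101.

\bibitem{muller} T. M\"uller, \emph{Enumerating representations in finite wreath products},
Adv. Math. \textbf{153} (2000), 118--154.

\bibitem{palmer} E. M. Palmer and R. W. Robinson, \emph{Enumeration under two
representations of the wreath product}, Acta Math. \textbf{131} (1973), 123--143.

\bibitem{sabidussi} G. Sabidussi, \emph{Graph multiplication}, Math. Z. \textbf{72} (1960),
446--457.

\bibitem{tamanoi} H. Tamanoi, \emph{Generalized orbifold Euler characteristics of symmetric
orbifolds and covering spaces}, Algebr. Geom. Topol. \textbf{3} (2003), 791--856.

\bibitem{yeh} Y.-N. Yeh, \emph{The calculus of virtual species and $\mathbb{K}$-species},
Lecture Notes in Math., vol. 1234, Springer, 1986, pp. 351--369.

\end{thebibliography}

\end{document}
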